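\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title[Hankel multipliers of weak type $(1,1)$]{A characterization of the Hankel multipliers of weak type $(1,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all the spectral multipliers of weak type $(1,1)$ for the Bessel operator on $(0,\infty)^n$ with positive parameters. It is necessary and sufficient that the weak type inequality hold for convex combinations of Gaussians centered at the origin. The same is true for every Dunkl Laplacian whose roots of positive multiplicity span the space, and these hypotheses cannot be removed. For two classes of maximal operators the criterion is that one explicit function of one variable belong to $L^{1,\infty}$.
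\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda_j>-1/2$, $j=1,\ldots,n$, and let $d\mu(x)=\prod_{j=1}^n x_j^{2\lambda_j}dx$ on $(0,\infty)^n$. The Hankel transformation
$$
h_{\lambda_1,\ldots,\lambda_n}(f)(x)=\int_{(0,\infty)^n}\prod_{j=1}^n (x_jy_j)^{-\lambda_j+1/2}J_{\lambda_j-1/2}(x_jy_j)\,f(y)\,d\mu(y)
$$
is a unitary involution of $L^2(\mu)$. It turns the Bessel operator
$$
L=-\sum_{j=1}^n\Big(\frac{\partial^2}{\partial x_j^2}+\frac{2\lambda_j}{x_j}\frac{\partial}{\partial x_j}\Big)
$$
into multiplication by $|y|^2$. The Hankel multipliers studied in this paper are the operators
$$
T^mf=m(\sqrt L)f=h_{\lambda_1,\ldots,\lambda_n}\big(m(|y|)\,h_{\lambda_1,\ldots,\lambda_n}(f)\big),\quad m\in L^\infty(0,\infty).
$$
For a linear or sublinear operator $T$, we denote by $\|T\|_w$ the least constant $C$ such that $\|Tf\|_{L^{1,\infty}(\mu)}\le C\|f\|_{L^1(\mu)}$ for all $f\in L^1(\mu)\cap L^2(\mu)$. When it is finite, $T$ is of weak type $(1,1)$. The homogeneous dimension is $D=n+2\sum_j\lambda_j$. We fix $\varphi\in C_c^\infty(1/2,2)$ with $\sum_{k\in\Z}\varphi(2^{-k}s)=1$, $s>0$.

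Betancor, Castro and Curbelo \cite{BCC} proved that $T^m$ is of weak type $(1,1)$ when $m$ is of Laplace transform type, that is, $m(s)=s^2\int_0^\infty e^{-ts^2}\phi(t)dt$ with $\phi\in L^\infty(0,\infty)$. Conditions of finite smoothness appear in \cite{DPW}, \cite{GoS} and \cite{KP}. For $\lambda_j\ge0$, Kania and Preisner \cite{KP} assume that
\begin{equation}\label{Hor}
\sup_{k\in\Z}\|\varphi\, m(2^k\cdot)\|_{W^{\beta,2}(\R)}<\infty\quad\text{for some }\beta>D/2,
\end{equation}
and they show that $D/2$ cannot be lowered. Endpoint results for particular multipliers are given in \cite{BHL}, \cite{CM} and \cite{DY}.

For $p>1$ there are necessary and sufficient conditions. Garrig\'os and Seeger \cite{GS} proved that, if $n=1$, $\lambda_1>0$ and $1<p<2D/(D+1)$, then $T^m$ is of weak type $(p,p)$ if and only if
\begin{equation}\label{GS}
\sup_{t>0}\|h_{\lambda_1}(\varphi\, m(t\cdot))\|_{L^{p,\infty}(\mu)}<\infty.
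\end{equation}
Heo, Nazarov and Seeger \cite{HNS} obtained such criteria for radial Fourier multipliers in high dimensions, and Kim \cite{Kim} for maximal operators when $p>2$. Our aim is to characterize weak type $(1,1)$. As far as we know, this had not been done even for $n=1$. We will see that \eqref{GS} with $p=1$ is not sufficient.

Our proof also applies to Dunkl Laplacians. Let $\mathcal R$ be a root system in $\R^n$ with positive part $\mathcal R_+$. Let $G$ be the group generated by the reflections $\sigma_\alpha$, $\alpha\in\mathcal R$, and let $\kappa:\mathcal R\to[0,\infty)$ be $G$-invariant. In the \emph{Dunkl case} we put
$$
\mathcal D_jf(x)=\partial_jf(x)+\sum_{\alpha\in\mathcal R_+}\kappa(\alpha)\alpha_j\frac{f(x)-f(\sigma_\alpha x)}{\langle\alpha,x\rangle},\qquad L=-\sum_{j=1}^n\mathcal D_j^2,
$$
$$
d\mu(x)=\prod_{\alpha\in\mathcal R_+}|\langle\alpha,x\rangle|^{2\kappa(\alpha)}dx,\qquad D=n+2\sum_{\alpha\in\mathcal R_+}\kappa(\alpha),
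$$
and again $T^m=m(\sqrt L)$ (see \cite{DH1} for multiplier theorems in this setting). The Bessel operator with $\lambda_j\ge0$ is obtained by taking $G=\Z_2^n$ and functions that are even in each variable. Our hypothesis on $L$ is
\begin{itemize}
\item[(P)] in the Bessel case, $\lambda_j>0$ for every $j$; in the Dunkl case, the roots $\alpha$ with $\kappa(\alpha)>0$ span $\R^n$.
\end{itemize}

In both cases we normalize $\mu$ so that $\int e^{-|x|^2/2}d\mu=1$, which does not change $\|T\|_w$. The image of $\mu$ under $x\mapsto|x|$ is then $d\omega(r)=2^{1-D/2}\Gamma(D/2)^{-1}r^{D-1}dr$. We identify a function $F$ on $[0,\infty)$ with the radial function $F(|x|)$. On radial functions $L$ acts as $\Delta=-\frac{d^2}{dr^2}-\frac{D-1}{r}\frac{d}{dr}$, and $T^mF=h(m\,hF)$. Here $h=h_{(D-1)/2}$ is the one dimensional Hankel transformation,
$$
hM(r)=\int_0^\infty M(s)\mathcal J(rs)\,d\omega(s),\qquad \mathcal J(z)=\Gamma(D/2)(2/z)^{D/2-1}J_{D/2-1}(z).
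$$
The Gaussians $w_t(r)=(2t)^{-D/2}e^{-r^2/4t}$ have integral one. We define
$$
K_t^m=T^mw_t=h\big(m(s)e^{-ts^2}\big),\qquad [m]=\sup\Big\|\sum_i a_iK_{t_i}^m\Big\|_{L^{1,\infty}(\omega)},
$$
where the supremum is taken over all finite sums with $t_i>0$, $a_i\ge0$ and $\sum_ia_i=1$.

We can now state the main theorem.

\begin{Th}\label{main}
Assume {\rm(P)}, and let $m\in L^\infty(0,\infty)$. Then $T^m$ is of weak type $(1,1)$ if and only if $[m]<\infty$. More precisely,
$$
[m]\le\|T^m\|_w\le C\,[m],
$$
where $C$ depends only on $L$.
\end{Th}

The quantity $[m]$ depends on $L$ only through $D$. Hence all the Bessel and Dunkl operators that satisfy (P) and have the same homogeneous dimension have the same multipliers of weak type $(1,1)$.

For maximal operators it is enough to look at one function. We write $W_t=e^{-tL}$ and $W_*f=\sup_{t>0}|W_tf|$.

\begin{Th}\label{maximal}
Assume {\rm(P)}.
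\begin{itemize}
\item[(a)] Let $m\in L^\infty(0,\infty)$. Then $W_*T^m$ is of weak type $(1,1)$ if and only if $\sup_{t>0}|K_t^m|\in L^{1,\infty}(\omega)$.
\item[(b)] Let $\Lambda>1$, and let $\mathcal F\subset L^\infty(0,\infty)$ be a countable family in which each $m$ is supported in some interval $[s_m,\Lambda s_m]$, $s_m>0$. Then $f\mapsto\sup_{m\in\mathcal F}|T^mf|$ is of weak type $(1,1)$ if and only if $\sup_{m\in\mathcal F}|hm|\in L^{1,\infty}(\omega)$.
\end{itemize}
In each case the two quasinorms are comparable, with constants depending only on $L$ and, in {\rm(b)}, on $\Lambda$.
\end{Th}

The next result shows that (P) is needed, and that the convex combinations in Theorem~\ref{main} cannot be replaced by either of the two natural size conditions.

\begin{Th}\label{sharp}
Let $D>1$.
\begin{itemize}
\item[(a)] If {\rm(P)} fails, there is $m\in L^\infty(0,\infty)$ such that $\sup_{t>0}|K^m_t|\in L^{1,\infty}(\omega)$, so that $[m]<\infty$, but $T^m$ is not of weak type $(1,1)$.
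\item[(b)] There is $m\in L^\infty(0,\infty)$ with $\sup_{t>0}\|K_t^m\|_{L^{1,\infty}(\omega)}<\infty$ and $[m]=\infty$.
\item[(c)] There is $m\in L^\infty(0,\infty)$ with $[m]<\infty$ and $\sup_{t>0}|K_t^m|\notin L^{1,\infty}(\omega)$.
\end{itemize}
\end{Th}

By Lemma~\ref{peetre} below, the multiplier in (b) satisfies \eqref{GS} with $p=1$. Part (a) and Theorem~\ref{main} give, for every $n\ge2$, a radial Fourier multiplier on $\R^n$ that is of weak type $(1,1)$ on radial functions but not on all functions. We do not obtain a characterization when (P) fails.

Theorems~\ref{main} and \ref{maximal} are proved in Section 2. Under (P), the generalized translation by a point far from the origin reduces by a power the $L^1$ norm of an oscillating spherical shell (Lemma~\ref{shell}). We use this to split an integrable function into a bounded part, a combination of Gaussians, and a remainder that is controlled by the dyadic pieces of $m$ separately (Proposition~\ref{decomposition}). The gain pays for the logarithmic failure of the triangle inequality in $L^{1,\infty}$. The decomposition of a radial kernel into shells, and the balance between support and $L^2$ estimates, come from \cite{HNS}. The use of $L^2$ estimates for the bad part of a Calder\'on--Zygmund decomposition goes back to Fefferman \cite{F} and Christ \cite{Ch}. Theorem~\ref{sharp} is proved in Section 4.

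We give three applications, proved in Section 3. The first one concerns summability methods.

\begin{Cor}\label{BR}
Assume {\rm(P)}. If $m\in L^\infty(0,\infty)$ has compact support in $(0,\infty)$, then $f\mapsto\sup_{t>0}|T^{m(t\cdot)}f|$ is of weak type $(1,1)$ if and only if $\sup_{r>0}r^D|hm(r)|<\infty$. The maximal operator of the Bochner--Riesz means $(1-t^2L)_+^{(D-1)/2}$ of critical index is of weak type $(1,1)$. For every $f\in L^1(\mu)$ these means converge to $f$ almost everywhere as $t\to0^+$.
\end{Cor}

For $G=\Z_2^n$, and so in the Bessel case, this convergence is due to Dai and Ye \cite{DY}. For the Euclidean Laplacian it fails (see Stein \cite{St2}).

The second application is a multiplier theorem of order exactly $D/2$. We put $\mathfrak m_k(u)=\int_0^\infty\varphi(s)m(2^ks)e^{-isu}ds$.

\begin{Cor}\label{endpoint}
Assume {\rm(P)}. Then $\|T^m\|_w\le CA(m)$, where
$$
A(m)^2=\|m\|_\infty^2+\sup_{l\in\Z}\sum_{k\in\Z}\int_{2^{k+l}\le|u|<2^{k+l+1}}|\mathfrak m_k(u)|^2|u|^Ddu.
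$$
\end{Cor}

Condition \eqref{Hor} implies $A(m)<\infty$, and the multipliers of Laplace transform type satisfy \eqref{Hor}. For $m(s)=s^{2i\beta}$, $\beta\in\R$, the function $|\mathfrak m_k|$ does not depend on $k$, and we get $\|L^{i\beta}\|_w\le C(1+|\beta|)^{D/2}$ (compare \cite{BHL} and \cite{SW}).

In the third application the kernels are singular on spheres. For the Euclidean operators see \cite{STW} and \cite{T}.

\begin{Cor}\label{wave}
Assume {\rm(P)}. The wave operator $e^{i\sqrt L}(1+L)^{-(D-1)/4}$ and the lacunary spherical maximal operator $f\mapsto\sup_{p\in\Z}|\mathcal J(2^p\sqrt L)f|$ are of weak type $(1,1)$.
\end{Cor}

We end this section with the facts on Bessel functions and Dunkl kernels that we need. They do not require (P). The transformation $h$ preserves the even Schwartz functions. By \cite[Chapter VII]{W},
\begin{equation}\label{J}
\mathcal J(z)=e^{iz}p_+(z)+e^{-iz}p_-(z),\qquad |p_\pm^{(l)}(z)|\le C_l(1+z)^{-(D-1)/2-l},\quad z\ge0,\ l\ge0.
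\end{equation}
The Dunkl kernel $E$ is defined by $\mathcal D_jE(\cdot,y)=y_jE(\cdot,y)$ and $E(0,y)=1$, and satisfies $E(sx,y)=E(x,sy)$. The Dunkl transform, with kernel $E(x,-i\xi)$, is unitary on $L^2(\mu)$ and turns $L$ into multiplication by $|\xi|^2$ (\cite{dJ}). By \cite{R1}, there are probability measures $\nu_x$, supported in the convex hull of the orbit $Gx$, such that
\begin{equation}\label{E}
E(x,y)=\int e^{\langle\eta,y\rangle}d\nu_x(\eta).
\end{equation}
For a Borel function $F$ on $[0,\infty)$ we write
$$
F[x,y]=\int F\Big(\sqrt{|x|^2+|y|^2-2\langle\eta,y\rangle}\Big)d\nu_x(\eta),\qquad F\star f(x)=\int F[x,y]f(y)\,d\mu(y).
$$
R\"osler's product formula \cite[Theorem 5.1]{R2}, extended by density to $M\in L^1(\omega)$, is
\begin{equation}\label{product}
(hM)[x,y]=\int M(|\xi|)E(x,i\xi)E(y,-i\xi)\,d\mu(\xi).
\end{equation}
Thus $T^Mf=hM\star f$ if $M$ is also bounded. It also gives, for $F\ge0$,
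\begin{equation}\label{mass}
F[x,y]=F[y,x],\qquad\int F[x,y]\,d\mu(x)=\int_0^\infty F\,d\omega.
\end{equation}
Let $d(x,y)=\min_{\sigma\in G}|\sigma x-y|$. By the support property of $\nu_x$, $F[x,y]$ is an average of values $F(r)$ with
\begin{equation}\label{support}
r\ge d(x,y)\ge\big||x|-|y|\big|\quad\text{and}\quad\big|r-|x|\big|\le|y|.
\end{equation}
The argument of $F$ equals $(|y-\eta|^2+|x|^2-|\eta|^2)^{1/2}$, which is $1$-Lipschitz in $y$. Hence
\begin{equation}\label{lip}
|F[x,y]-F[x,y']|\le|y-y'|\int_0^1|F'|[x,y+\tau(y'-y)]\,d\tau.
\end{equation}
Finally, let $V(y)=\prod_{\alpha\in\mathcal R_+}(1+|\langle\alpha,y\rangle|)^{2\kappa(\alpha)}$. According to \cite[Sections 3 and 4]{ADH}, $\mu(B(y,t))$ is comparable with $t^DV(y/t)$, so that $\mu$ is doubling, and $w_t[y,y]\le C/\mu(B(y,\sqrt t))$. By \eqref{product} this implies
\begin{equation}\label{diag}
\int_{|\xi|\le s}|E(y,i\xi)|^2d\mu(\xi)\le C\frac{s^D}{V(sy)},\quad s>0,\ y\in\R^n.
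\end{equation}

The letters $C$ and $c$ stand for positive constants, not always the same. We abbreviate the (quasi)norms of $L^p$ and $L^{1,\infty}$, with respect to $\mu$ or $\omega$, by $\|\cdot\|_p$ and $\|\cdot\|_{1,\infty}$.

\section{Proof of Theorems~\ref{main} and \ref{maximal}}

The lower bounds are immediate. We have $T^m(\sum_ia_iw_{t_i})=\sum_ia_iK^m_{t_i}$, so $[m]\le\|T^m\|_w$. Also $W_*T^mw_\tau=\sup_{t>\tau}|K_t^m|$, and $T^mw_\tau\to hm$ pointwise as $\tau\to0^+$ if $m$ has bounded support. Fatou's lemma then gives the lower bounds in Theorem~\ref{maximal}.

For the upper bounds it is enough to consider the Dunkl case. We assume (P), so that $D>1$. In this section $B$ is a finite dimensional normed space with norm $|\cdot|$, and no constant depends on $B$.

We begin with the estimate for translated shells. Identity \eqref{identity} below is an integrated form of the differential system used by R\"osler and de Jeu \cite{RdJ}. Its version for Gaussians is the heat kernel identity used in \cite{DH2}.

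\begin{Lem}\label{shell}
There is $\eps\in(0,1)$ with the following property. If $R\ge2$ and $\zeta$ is a smooth $B$-valued function supported in $I=[R-1,R+1]$, with $|\zeta|+|\zeta'|\le1$, then
$$
\int|\zeta'[x,y]|\,d\mu(x)\le CR^{D-1}\min\{R,|y|\}^{-\eps},\quad y\ne0.
$$
\end{Lem}

\begin{proof}
Applying $\sum_jx_j\mathcal D_j$ to $x\mapsto E(x,sy)$ we get
$$
s\langle x,y\rangle E(x,sy)-s\frac{\partial}{\partial s}E(x,sy)=\sum_{\alpha\in\mathcal R_+}\kappa(\alpha)\big(E(x,sy)-E(\sigma_\alpha x,sy)\big).
$$
By \eqref{E}, this says that the equality
$$
\int\langle x-\eta,y\rangle\,\phi'(\langle\eta,y\rangle)\,d\nu_x(\eta)=\sum_{\alpha\in\mathcal R_+}\kappa(\alpha)\int\phi(\langle\eta,y\rangle)\,d(\nu_x-\nu_{\sigma_\alpha x})(\eta)
$$
holds for $\phi(u)=e^{su}$. Comparing Taylor coefficients in $s$, it holds for polynomials, and hence for every $\phi\in C^1(\R)$. Fix $x$ and $y$, and take $\phi(u)=F(\sqrt{|x|^2+|y|^2-2u})$, extended by zero, with $F\in C_c^\infty(0,\infty)$. We obtain
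\begin{equation}\label{identity}
(F'/q)[x,y]=\sum_{\alpha\in\mathcal R_+}\kappa(\alpha)\big(F[x,y]-F[\sigma_\alpha x,y]\big),\quad\text{where } q(r)=\frac{2r}{|x-y|^2-r^2}.
\end{equation}

Let $\delta$ be the minimum of $1/2$ and the positive values of $2\kappa$. Put $\eps=\delta/3$, $N=\min\{R,|y|\}$ and $\rho=N^\eps$. By \eqref{mass} we may assume that $N$ is large, so that $1\le\rho\le R/4$. Let $Z=\{x:||x-y|-R|<2\rho\}$.

If $x\notin Z$, then $|q|\le2/\rho$ on $I$. We take $F=q\zeta$ in \eqref{identity}. Since $F'/q=\zeta'+(1/r+q)\zeta$, we get
$$
|\zeta'[x,y]|\le\frac C\rho\sum_{\sigma\in G}\chi_I[\sigma x,y].
$$
By \eqref{mass}, the integral of $|\zeta'[\cdot,y]|$ over the complement of $Z$ is at most $CR^{D-1}N^{-\eps}$.

On $Z$ we use $|\zeta'|\le\theta_R$, where $\theta_R(r)=\theta(r-R)$ for a fixed $\theta\in C_c^\infty(-2,2)$ with $\theta\ge\chi_{[-1,1]}$. Since $(1+s^2)h\theta_R=h((1+\Delta)\theta_R)$, \eqref{J} gives
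$$
|h\theta_R(s)|\le CR^{D-1}(1+Rs)^{-(D-1)/2}(1+s^2)^{-1}.
$$
From \eqref{product}, Plancherel's equality and \eqref{diag} it follows that
$$
\int\theta_R[x,y]^2d\mu(x)\le CR^{D-1}\sum_s\frac{s}{(1+s^2)^2\,V(sy)},
$$
where $s$ runs over the numbers $2^p/R$, $p=0,1,\ldots$ The Lebesgue measure of $Z$ is at most $C\rho R^{n-1}$, and $Z\subset B(y,2R)$. Hence $\mu(Z)\le C\rho R^{D-1}V(y/R)$.

By (P) there is a root $\alpha$ with $\kappa(\alpha)>0$ and $|\langle\alpha,y\rangle|\ge c|y|$. For $s\ge1/R$ each factor in the quotient $V(y/R)/V(sy)$ is at most one, so
$$
\frac{V(y/R)}{V(sy)}\le\Big(\frac{1+|\langle\alpha,y\rangle|/R}{1+s|\langle\alpha,y\rangle|}\Big)^{\delta}\le C(sN)^{-\delta}.
$$
The Cauchy--Schwarz inequality now gives
$$
\int_Z|\zeta'[x,y]|\,d\mu(x)\le CR^{D-1}(\rho N^{-\delta})^{1/2}=CR^{D-1}N^{-\eps}.\qedhere
$$
\end{proof}

Since $L^{1,\infty}$ is not normable, Minkowski's inequality is not available for convolutions. We use instead Peetre's maximal function \cite{P},
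$$
F^\sharp(r)=\sup_{r'\ge0}\frac{|F(r')|}{(1+|r-r'|)^{2D}},
$$
which satisfies $F^\sharp(r')\le(1+|r-r'|)^{2D}F^\sharp(r)$. Let $\mathcal M$ be the uncentered Hardy--Littlewood maximal operator on $((0,\infty),\omega)$. It is bounded on $L^{2,\infty}(\omega)$, and therefore
\begin{equation}\label{HL}
\|(\mathcal M|F|^{1/2})^2\|_{1,\infty}\le C\|F\|_{1,\infty}.
\end{equation}
The proof of the next lemma adapts the classical argument.

\begin{Lem}\label{peetre}
{\rm(a)} Let $M$ be bounded, $B$-valued and supported in $(0,\Lambda]$, and let $F=hM$. Then $F^\sharp\le C_\Lambda(\mathcal M|F|^{1/2})^2$. Moreover, $|h(\theta M)|+|h(\theta M)'|\le CF^\sharp$, uniformly for $\theta$ in a bounded subset of $C_c^\infty(0,\infty)$.

{\rm(b)} If $m$ is bounded and $B$-valued, then
$$
\sup_{a>0}\|h(\varphi(a\cdot)\,m)\|_{1,\infty}\le C\sup_{t>0}\|K_t^m\|_{1,\infty}.
$$
\end{Lem}

\begin{proof}
Let $\Phi$ be an even Schwartz function, and let $F\in L^2(\omega)$ be bounded. By \eqref{mass}, \eqref{support} and \eqref{lip},
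\begin{equation}\label{conv}
(\Phi\star F)^\sharp\le F^\sharp\!\int|\Phi|(1+r)^{2D}d\omega,\qquad((\Phi\star F)')^\sharp\le F^\sharp\!\int|\Phi'|(1+r)^{2D}d\omega.
\end{equation}
With $\Phi=h\theta$ this proves the second assertion of (a).

Let $F\in C^1$, $0<\delta\le1$ and $I=[r',r'+\delta]$. Then $|F(r')|\le\delta\max_I|F'|+\min_I|F|$. The smallest interval containing $I$ and $r$ has measure at most $C\delta^{-D}(1+|r-r'|)^D\omega(I)$. Bounding $\min_I|F|^{1/2}$ by the average of $|F|^{1/2}$ over $I$, we obtain
\begin{equation}\label{mean}
F^\sharp\le C\delta(F')^\sharp+C\delta^{-2D}(\mathcal M|F|^{1/2})^2.
\end{equation}
In (a), $F$ is bounded and $F=\Phi\star F$ if $h\Phi=1$ on $[0,\Lambda]$. So $(F')^\sharp\le C_\Lambda F^\sharp<\infty$, and the first assertion follows by taking $\delta$ small.

In (b) we may assume by dilation that $a=1$. Let $t_p=(1+2^{-p})/2$ and $F_p=K^m_{t_p}$, $p\ge0$. These functions are uniformly bounded, and $F_p=w_{2^{-p-2}}\star F_{p+1}$. By \eqref{conv}, $(F_p')^\sharp\le C2^{p/2}F_{p+1}^\sharp$. Then \eqref{mean}, with $\delta=c2^{-p}$ and $c$ small, gives
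$$
F_p^\sharp\le4^{-D-1}F_{p+1}^\sharp+C4^{pD}(\mathcal M|F_p|^{1/2})^2.
$$
By iteration, $(F_0^\sharp)^{1/2}\le C\sum_p2^{-p}\mathcal M|F_p|^{1/2}$. Since $L^{2,\infty}$ is normable, it follows that $\|F_0^\sharp\|_{1,\infty}\le C\sup_t\|K^m_t\|_{1,\infty}$. Finally, $h(\varphi m)=h(\varphi e^{s^2})\star F_0$, and we apply \eqref{conv}.
\end{proof}

We fix $\psi\in C_c^\infty(1/4,4)$ with $\psi=1$ on $[1/2,2]$, and write $\Psi_k=\psi(2^{-k}\sqrt L)$. The functions $\psi(s)e^{-ts^2}$, $t\ge0$, form a bounded subset of $C_c^\infty(0,\infty)$. Hence
\begin{equation}\label{Phi}
W_*\Psi_0H\le\Phi_0\star|H|,\quad\text{where }\Phi_0(r)=C(1+r)^{-5D}.
\end{equation}
Next we decompose a dyadic piece of the kernel into shells.

\begin{Lem}\label{atoms}
Let $M$ be bounded, $B$-valued and supported in $[1/2,2]$, and assume that $F=hM$ satisfies $\|F\|_{1,\infty}\le1$. Put $c_i=F^\sharp(i)$ and $\omega_i=(1+i)^{D-1}$, $i=0,1,\ldots$
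\begin{itemize}
\item[(a)] For $0<\tau\le\tau'$ and $\beta>0$,
\begin{gather*}
\sum_{c_i>\tau}c_i^{1/2}\omega_i\le C\tau^{-1/2},\qquad\sum_{\tau<c_i\le\tau'}c_i\omega_i\le C\Big(1+\log\frac{\tau'}{\tau}\Big),\\
\sum_{c_i\le\tau}c_i^2\omega_i\le C\tau,\qquad\sum_ic_i\omega_i(1+i)^{-\beta}\le C_\beta.
\end{gather*}
\item[(b)] $F=\sum_ia_i$, where $a_i$ is smooth and supported in $[i-1,i+1]$, $|a_i|+|a_i'|\le Cc_i$, and
\begin{equation}\label{gain}
\int|a_i[x,y]|\,d\mu(x)\le Cc_i\omega_i\min\{1+i,|y|\}^{-\eps},\quad y\neq0.
\end{equation}
\item[(c)] $\|M\|_\infty\le C$, and $\|T^Mf\|_2\le C\|\Psi_0f\|_2$ for every scalar $f\in L^2(\mu)$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) By Lemma~\ref{peetre} and \eqref{HL}, $\|F^\sharp\|_{1,\infty}\le C$. Since $F^\sharp$ is comparable with $c_i$ on $[i,i+1]$, we have $\sum_{c_i>\tau}\omega_i\le C/\tau$. In particular $c_i\le C$. The first three inequalities follow by summing over dyadic values of $c_i$. The second one, with $\tau=2^{-pD}$, shows that $\sum_{i<2^p}c_i\omega_i\le C(1+p)$, and this gives the fourth.

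(b) Let $F_1=h(s^{-2}\psi M)$, so that $\Delta F_1=F$. By Lemma~\ref{peetre}, $F'$, $F_1$ and $F_1'$ are bounded by $CF^\sharp$. The equation $\Delta F_1=F$ gives the same bound for $F_1''$ on $[1/4,\infty)$. Take a smooth partition of unity $\vartheta_i(r)=\vartheta(r-i)$ with $\vartheta$ supported in $[-3/4,3/4]$, and put
$$
a_i=\Delta(\vartheta_iF_1)=\vartheta_iF-2\vartheta_i'F_1'+(\Delta\vartheta_i)F_1.
$$
Each $\vartheta_i$ is constant on $[0,1/4]$, so $|a_i|+|a_i'|\le Cc_i$. For $i\le1$, \eqref{gain} follows from \eqref{mass}. For $i\ge2$ we write $a_i=\zeta_i'+(D-1)\zeta_i/r$, where $\zeta_i=-(\vartheta_iF_1)'$. We apply Lemma~\ref{shell} to the first term and \eqref{mass} to the second.

(c) By (a), $\int|F(r)|(1+r)^{-(D-1)/2}d\omega\le C$. By \eqref{J}, the inversion formula $M(s)=\psi(s)\int F(r)\mathcal J(rs)d\omega(r)$ converges absolutely, and $\|M\|_\infty\le C$. It also gives $T^Mf=\int F(r)\,\mathcal J(r\sqrt L)\Psi_0f\,d\omega(r)$. Since $\|\mathcal J(r\sqrt L)\Psi_0f\|_2\le C(1+r)^{-(D-1)/2}\|\Psi_0f\|_2$, Minkowski's inequality finishes the proof.
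\end{proof}

The following decomposition is the main step.

\begin{Prop}\label{decomposition}
For $k\in\Z$ let $m_k$ be bounded, $B$-valued and supported in $[2^{k-1},2^{k+1}]$, with $\|hm_k\|_{1,\infty}\le1$. Let $f$ be a bounded scalar function with compact support in $\R^n\setminus\{0\}$ and $\|f\|_1=1$, and let $\gamma>0$. Then
$$
f=g+\sum_j\beta_jw_{4^j}+e,\qquad\|g\|_2^2\le C\gamma,\qquad\sum_j|\beta_j|\le2,
$$
where the sum in $j$ is finite and $e$ has the following property. There are a set $\Omega$ with $\mu(\Omega)\le C/\gamma$ and $B$-valued functions $u_k,v_k,z_k\in L^2$ such that $T^{m_k}e=\Psi_k(u_k+v_k+z_k)$ and
$$
\sum_k\int(W_*\Psi_ku_k)^{1/2}d\mu\le C\gamma^{-1/2},\quad\sum_k\int_{\Omega^c}W_*\Psi_kv_k\,d\mu\le C,\quad\sum_k\|z_k\|_2^2\le C\gamma.
$$
\end{Prop}

\begin{proof}
The set $S_j=[-2^j,2^j)^n\setminus[-2^{j-1},2^{j-1})^n$, $j\in\Z$, is a union of dyadic cubes of side $2^{j-1}$. Among the dyadic cubes contained in some $S_j$, we select the maximal cubes $Q$ on which the $\mu$-average of $|f|$ exceeds $\gamma$. If $Q\subset S_j$ has side $2^{j-1}$ we put $b_Q=f\chi_Q$. Otherwise we put $b_Q=(f-f_Q)\chi_Q$, where $f_Q$ is the $\mu$-average of $f$ on $Q$. Then $\sum_Q\|b_Q\|_1\le2$ and $\sum_Q\mu(Q)\le1/\gamma$. The function $g=f-\sum_Qb_Q$ satisfies $|g|\le C\gamma$ and $\|g\|_1\le1$.

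Let $y_Q$ and $d_Q$ be the center and the diameter of $Q$, and let $\Omega=\bigcup_Q\{x:d(x,y_Q)\le2d_Q\}$. Then $\mu(\Omega)\le C/\gamma$. We define
$$
b_j=\sum_{Q\subset S_j}b_Q,\qquad\beta_j=\int b_j\,d\mu,\qquad e_j=b_j-\beta_jw_{4^j},\qquad e=\sum_je_j.
$$
Only finitely many $b_j$ are nonzero.

Fix $k$, and $j$ with $b_j\neq0$, and write $l=j+k$ and $\beta=\|b_j\|_1$. We are going to show that $T^{m_k}e_j=u+v+z+\sum_{Q\subset S_j}N_Q$, where
\begin{gather}
\int(W_*\Psi_ku)^{1/2}d\mu\le C2^{-|l|}\gamma^{-1/2}\beta,\label{u}\\
\int W_*\Psi_kv\,d\mu\le C(1+|l|)2^{-\eps|l|}\beta,\label{v}\\
\int|z|^2d\mu\le C2^{-|l|}\gamma\beta,\label{z}\\
\int_{\Omega^c}W_*\Psi_kN_Q\,d\mu\le C\min\{2^kd_Q,(2^kd_Q)^{-1}\}^{\eps/4}\|b_Q\|_1.\label{N}
\end{gather}
This will prove the proposition. Indeed, $T^{m_k}=\Psi_kT^{m_k}$, and we let $u_k$, $v_k$ and $z_k$ be the sums over $j$ of $u$, $v+\sum_QN_Q$ and $z$, respectively. For $z_k$ we use the Cauchy--Schwarz inequality with the weights $2^{|l|/2}$. In each case we then sum first in $k$, and afterwards in $j$ or $Q$.

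The dilation $f\mapsto f(2^{-k}\cdot)$ multiplies both sides of \eqref{u}--\eqref{N} by $2^{kD}$. So we may assume that $k=0$ and $j=l$. We take $F=hm_0$, $c_i$, $\omega_i$ and $a_i$ from Lemma~\ref{atoms}. Let $\chi_i$ be the characteristic function of $\{i\le|x|<i+1\}$. Note that $2^{l-1}\le|y|\le\sqrt n\,2^l$ on $S_l$.

Suppose first that $l\le0$. By \eqref{support} and Lemma~\ref{peetre}(a),
$$
|F[x,y]-F(|x|)|\le C2^lF^\sharp(|x|),\quad y\in S_l,
$$
and $|F-F\star w_{4^l}|=|h(\psi(1-e^{-4^ls^2})m_0)|\le C4^lF^\sharp$. Hence $|F\star e_l|\le C2^l\beta F^\sharp$. In this case we put $H_i=\chi_i\,(F\star e_l)$ and $N_Q=0$.

Suppose now that $l>0$. Lemma~\ref{peetre}(a) gives $|F\star w_{4^l}|\le C2^{-l}F^\sharp$. We put
$$
N_Q=\sum_{i\le2^l}a_i\star b_Q,\qquad H_i=-\beta_l\,\chi_i\,(F\star w_{4^l})+\begin{cases}a_i\star b_l,&i>2^l,\\0,&i\le2^l.\end{cases}
$$

In both cases $T^{m_0}e_l=\sum_iH_i+\sum_QN_Q$. By \eqref{support} and \eqref{gain}, $H_i$ is supported in $\{||x|-i|\le C2^{|l|}\}$ and
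\begin{equation}\label{H}
\|H_i\|_\infty\le Cc_i\beta,\qquad\|H_i\|_1\le C2^{-\eps|l|}c_i\omega_i\beta.
\end{equation}
Let $\tau=4^{-|l|}\gamma/\beta$ and $\tau'=4^{(D+1)|l|}\gamma/\beta$. We define
$$
u=\sum_{c_i>\tau'}H_i,\qquad v=\sum_{\tau<c_i\le\tau'}H_i,\qquad z=\sum_{c_i\le\tau}H_i.
$$
The first two sums are finite.

By \eqref{Phi}, \eqref{mass} and \eqref{support}, $W_*\Psi_0H_i(x)\le Cc_i\beta(1+2^{-|l|}||x|-i|)^{-4D}$. Lemma~\ref{atoms}(a) then yields
$$
\int(W_*\Psi_0u)^{1/2}d\mu\le C2^{D|l|}\beta^{1/2}\sum_{c_i>\tau'}c_i^{1/2}\omega_i\le C2^{D|l|}(\beta/\tau')^{1/2},
$$
which is \eqref{u}. By \eqref{Phi} the operator $W_*\Psi_0$ is bounded on $L^1$. So \eqref{v} follows from \eqref{H} and Lemma~\ref{atoms}(a), because $\log(\tau'/\tau)\le C|l|$. Each point lies in the support of at most $C2^{|l|}$ of the functions $H_i$. Therefore
$$
\|z\|_2^2\le C2^{|l|}\sum_{c_i\le\tau}\|H_i\|_\infty\|H_i\|_1\le C2^{|l|}\beta^2\sum_{c_i\le\tau}c_i^2\omega_i\le C2^{|l|}\beta^2\tau,
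$$
which is \eqref{z}.

It remains to prove \eqref{N} for $l>0$. Let $Q\subset S_l$, $i\le2^l$ and $I_i=\int_{\Omega^c}W_*\Psi_0(a_i\star b_Q)d\mu$. By \eqref{gain},
\begin{equation}\label{I1}
I_i\le Cc_i\omega_i(1+i)^{-\eps}\|b_Q\|_1.
\end{equation}
We claim that also
\begin{equation}\label{I2}
I_i\le Cc_i\omega_i(1+i)\min\{d_Q,d_Q^{-1}\}\|b_Q\|_1.
\end{equation}
If $1\le d_Q\le2(1+i)$, this follows from \eqref{I1}. If $d_Q<1$, the side of $Q$ is less than $2^{l-1}$, so $b_Q$ has integral zero. Then \eqref{lip} and \eqref{mass} give $\|a_i\star b_Q\|_1\le d_Q\|a_i'\|_1\|b_Q\|_1$, and \eqref{I2} follows. If $d_Q>2(1+i)$, then $a_i\star b_Q$ is supported in $\{x:d(x,y_Q)\le3d_Q/2\}$. By \eqref{Phi} and \eqref{support} we get $I_i\le\|a_i\star b_Q\|_1\int_{d_Q/2}^\infty\Phi_0\,d\omega$, which proves the claim.

The geometric mean of \eqref{I1} and \eqref{I2}, with weights $1-\eps/4$ and $\eps/4$, gives
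$$
I_i\le Cc_i\omega_i(1+i)^{-\eps/2}\min\{d_Q,d_Q^{-1}\}^{\eps/4}\|b_Q\|_1.
$$
Summing in $i$ by Lemma~\ref{atoms}(a) we obtain \eqref{N}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{main} and \ref{maximal}(a)]
For later use we allow $m$ to take values in a finite dimensional Hilbert space. Let $m_k=\varphi(2^{-k}\cdot)m$. Lemmas~\ref{peetre}(b) and \ref{atoms}(c) give
\begin{equation}\label{bounded}
\|m\|_\infty+\sup_k\|hm_k\|_{1,\infty}\le C\sup_{t>0}\|K_t^m\|_{1,\infty}.
\end{equation}
The last supremum is bounded by both $[m]$ and $\|\sup_t|K_t^m|\|_{1,\infty}$. We normalize $m$ so that the one of these two quantities under consideration equals a small constant. Then $\|m\|_\infty\le1$ and Proposition~\ref{decomposition} applies. The operator $W_*$ is bounded on $L^2$ by \cite[Chapter III]{St1}. By approximation in $L^1\cap L^2$, it is enough to consider $f$ as in the proposition.

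Let $\gamma>0$. The series $T^me=\sum_kT^{m_k}e$ converges in $L^2$. By orthogonality, so does $z=\sum_k\Psi_kz_k$, and $\|z\|_2^2\le C\gamma$. Since each $W_t$ maps $L^2$ boundedly into the bounded continuous functions, we have
$$
W_*T^m(g+e)\le W_*(T^mg+z)+\sum_kW_*\Psi_ku_k+\sum_kW_*\Psi_kv_k.
$$
We apply Chebyshev's inequality to the three terms, in $L^2$, $L^{1/2}$ and $L^1(\Omega^c)$ respectively. The result is
$$
\mu(\{W_*T^m(g+e)>\gamma\})\le C/\gamma.
$$
The same bound holds for $|T^m(g+e)|$, which is at most $W_*T^m(g+e)$ almost everywhere.

The rest of $T^mf$ is $\sum_j\beta_jK^m_{4^j}$. Splitting the real and imaginary parts of the $\beta_j$ according to their signs, we see that its $L^{1,\infty}$ quasinorm is at most $C[m]$. This proves Theorem~\ref{main}. Since $W_*(\sum_j\beta_jK^m_{4^j})\le2\sup_t|K_t^m|$, Theorem~\ref{maximal}(a) follows too.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{maximal}(b)]
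By monotone convergence we may assume that $\mathcal F$ is finite. Let $B=\ell^\infty(\mathcal F)$, $m_k=(\varphi(2^{-k}\cdot)m)_{m\in\mathcal F}$ and $K_*=\sup_{m\in\mathcal F}|hm|$. Then $\sup_{m\in\mathcal F}|T^mf|\le C_\Lambda\sup_k|T^{m_k}f|$.

If $\varphi(2^{-k}\cdot)m\ne0$, then $m$ is supported in $(0,2^{k+1}\Lambda]$. Since $\mathcal M$ commutes with dilations, Lemma~\ref{peetre}(a) gives
\begin{equation}\label{star}
|h(m_ke^{-ts^2})|\le C_\Lambda(\mathcal MK_*^{1/2})^2,\quad k\in\Z,\ t\ge0.
\end{equation}
We normalize $\|K_*\|_{1,\infty}$ to be a small constant. By \eqref{HL} and \eqref{star} with $t=0$, Proposition~\ref{decomposition} applies, and
\begin{align*}
\sup_k|T^{m_k}f|\le{}&C_\Lambda(\mathcal MK_*^{1/2})^2+\Big(\sum_k|T^{m_k}g+\Psi_kz_k|^2\Big)^{1/2}\\
&+\sum_kW_*\Psi_ku_k+\sum_kW_*\Psi_kv_k.
\end{align*}
The first term is controlled by \eqref{HL}. By Lemma~\ref{atoms}(c) and \eqref{Phi}, the square of the $L^2$ norm of the second term is at most $C\sum_k(\|\Psi_kg\|_2^2+\|z_k\|_2^2)\le C\gamma$. We conclude as before.
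\end{proof}

\section{Proof of the corollaries}

The function $r^{-D}$ belongs to $L^{1,\infty}(\omega)$, and $\sup_tw_t(r)\le Cr^{-D}$. So Theorem~\ref{maximal}(a) with $m=1$ contains the known fact (\cite{ADH}, \cite{BCC2}) that $W_*$ is of weak type $(1,1)$.

Let $M$ be bounded and supported in $[1/2,2]$, with Fourier transform $\widehat M$. Then $hM(r)=\frac1{2\pi}\int\widehat M(u)\int\psi(s)e^{isu}\mathcal J(rs)d\omega(s)\,du$. By \eqref{J} and integration by parts, for every $N$,
\begin{equation}\label{hM}
|hM(r)|\le C_N(1+r)^{-(D-1)/2}\int_\R\frac{|\widehat M(u)|}{(1+||u|-r|)^N}\,du.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{BR}]
For $f\in L^1(\mu)$ the function $T^{m(t\cdot)}f(x)$ is continuous in $t$, so we may restrict $t$ to the rationals. We have
$$
\sup_{t>0}|h(m(t\cdot))(r)|=r^{-D}\sup_{s>0}s^D|hm(s)|,
$$
and the first assertion follows from Theorem~\ref{maximal}(b).

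By Sonine's integral \cite[Section 12.11]{W}, the transform under $h$ of $(1-s^2)_+^{(D-1)/2}$ is $Cr^{1/2-D}J_{D-1/2}(r)=O(r^{-D})$. We write this multiplier as $m_0+m_1$, where $m_0$ is an even function in $C_c^\infty(\R)$ and $m_1$ has compact support in $(0,\infty)$. The first assertion applies to $m_1$. Since $|hm_0|\le C\sum_{p\ge0}2^{-p}w_{4^p}$, we have $\sup_t|T^{m_0(t\cdot)}f|\le CW_*|f|$. This proves the maximal inequality. The means converge everywhere for $f\in C_c^\infty$ by the inversion formula, and the last assertion follows by density.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{endpoint}]
Consider the functions $F$ such that $\int_R^{2R}|F|^2d\omega\le R^{-D}$ for every $R\in2^{\Z}$. They form a convex set. This set is bounded in $L^{1,\infty}(\omega)$, because
$$
\omega(\{|F|>\gamma\})\le\sum_{R\in2^\Z}\min\{CR^D,\gamma^{-2}R^{-D}\}\le C/\gamma.
$$
The quantity $A(m)$ is invariant under dyadic dilations. By Theorem~\ref{main}, it is therefore enough to show that $\int_1^2|K_t^m|^2d\omega\le C$ for all $t>0$ when $A(m)=1$.

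Let $F_k=h(\varphi(2^{-k}\cdot)m)$, so that $|F_k|\le C2^{kD}$ and $K_t^m=\sum_kW_t\Psi_kF_k$. The terms with $k\le0$ have a bounded sum. For $k>0$, \eqref{Phi} and \eqref{support} show that the part of $F_k$ outside $[1/2,4]$ contributes at most $C2^{-k}$ on $[1,2]$. Orthogonality, followed by \eqref{hM} with $M=\varphi\,m(2^k\cdot)$, gives
\begin{align*}
\int_1^2|K^m_t|^2d\omega&\le C+C\sum_{k>0}\int_{1/2}^4|F_k|^2d\omega\\
&\le C+C\sum_{k>0}\Big(2^{-k}+2^{kD}\int_{2^{k-2}\le|u|\le2^{k+3}}|\mathfrak m_k(u)|^2du\Big)\le C.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{wave}]
Let $m(s)=e^{is}(1+s^2)^{-(D-1)/4}$ and $M_k(s)=\varphi(s)m(2^ks)e^{-t4^ks^2}$. Then $K^m_t(r)=\sum_k2^{kD}hM_k(2^kr)$. For $k\le0$ the functions $M_k$ are bounded in $C_c^\infty(0,\infty)$, uniformly in $t$, and these terms add up to at most $Cr^{-D}$. For $k>0$ we have $|\widehat{M_k}(u)|\le C_N2^{-k(D-1)/2}(1+|u-2^k|)^{-N}$. By \eqref{hM}, the $k$-th term is at most $C2^k(1+2^k|r-1|)^{-2D}$. Hence
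$$
\sup_t|K_t^m(r)|\le Cr^{-D}+C\min\{|r-1|^{-1},|r-1|^{-2D}\}.
$$
This function is in $L^{1,\infty}(\omega)$, so $[m]<\infty$.

For the second operator we use Theorem~\ref{main} with the Hilbert space valued multiplier $m(s)=(\mathcal J(2^ps)-e^{-4^ps^2})_{|p|\le N}$. Since $W_*$ is of weak type $(1,1)$, it is enough to bound $[m]$ independently of $N$. The components of $K_t^m$ are $W_t(r,\rho)-w_{t+\rho^2}(r)$, $\rho=2^p$, where $W_t(r,\rho)$ is the heat kernel of $\Delta$. This kernel is an average of values of $w_t$ on $[|r-\rho|,r+\rho]$. By \cite[Section 13.31]{W},
$$
W_t(r,\rho)=w_t(r)e^{-\rho^2/4t}\mathcal J\Big(\frac{ir\rho}{2t}\Big)\le Ct^{-1/2}(t+r\rho)^{-(D-1)/2}e^{-(r-\rho)^2/4t}.
$$
If $\rho\le\sqrt t$, both $W_t(r,\rho)$ and $w_{t+\rho^2}(r)$ differ from $w_t(r)$ by at most $C\rho t^{-1/2}w_{4t}(r)$. If $\rho>\sqrt t$, then $w_{t+\rho^2}(r)\le C\rho(r+\rho)^{-D-1}$, and $W_t(r,\rho)$ has the same bound for $r\notin[\rho/2,2\rho]$. Consequently every convex combination $F$ of the functions $K_t^m$ satisfies
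$$
|F(r)|\le Cr^{-D}+\sum_p\chi_{[2^{p-1},2^{p+1}]}(r)\,2^{-p(D-1)}U(r-2^p),
$$
for some $U\ge0$, independent of $p$, with $\int_\R U(u)du\le C$. At most three terms of the sum are nonzero at each point. Since $D>1$, we obtain
$$
\omega(\{|F|>\gamma\})\le\frac C\gamma+C\sum_p2^{p(D-1)}\big|\{U>c\gamma2^{p(D-1)}\}\big|\le\frac C\gamma.\qedhere
$$
\end{proof}

\section{Proof of Theorem~\ref{sharp}}

The results of Section 2 on radial functions, including \eqref{bounded}, hold for every $D>1$. To see this, take $n=1$ and $\kappa=(D-1)/2$.

Add $\|m\|_\infty$ to any of the four quantities
$$
\sup_t\|K^m_t\|_{1,\infty},\qquad[m],\qquad\|\sup_t|K_t^m|\|_{1,\infty},\qquad\|T^m\|_w.
$$
By Fatou's lemma we obtain the quasinorm of a quasi-Banach space continuously embedded in $L^\infty(0,\infty)$. By the closed graph theorem, an inclusion between two of these spaces implies an inequality between their quasinorms. So it is enough to disprove the corresponding inequalities.

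\begin{proof}[Proof of {\rm(a)}]
We first consider the Dunkl case, and the Bessel case with all $\lambda_j\ge0$. In the latter we extend functions evenly in each variable. We choose coordinates so that $e_1=(1,0,\ldots,0)$ is orthogonal to every root of positive multiplicity. Then $\mu$ and $L$ are invariant under translations along $e_1$.

Fix an even integer $N>D$ and a real $\zeta\in C_c^\infty(-1,1)$ with $\zeta^{(2N)}=1$ on $[-1/2,1/2]$. For a large constant $\Lambda$ and $j\ge1$ let
$$
\delta_j=\Lambda^{-2j},\qquad R_j=(2^j\delta_j)^{-1/(D-1)},\qquad F_j(r)=2^j\delta_j^{2N}\Delta^N\Big(\zeta\Big(\frac{r-R_j}{\delta_j}\Big)\Big).
$$
If $\Lambda$ is large enough, then $R_1\ge10$, $R_{j+1}\ge2R_j$, $|F_j|\le C2^j$, and $F_j(r)\ge2^{j-1}$ for $|r-R_j|\le\delta_j/2$. Let $K=\sum_{j=1}^JF_j$ and $m=hK$.

We have $\int_\rho^\infty|\Delta^Nw_t|d\omega\le C\rho^{-2N}$ for all $\rho,t>0$. Moving $\Delta^N$ onto $w_t$ and using \eqref{support}, we get
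$$
W_*F_j(r)\le C2^j(1+|r-R_j|/\delta_j)^{-2N},\qquad\int(W_*F_j)^{1/2}d\omega\le C2^{-j/2}.
$$
Given $\gamma>0$, the functions $W_*F_j$ with $2^j\le c\gamma$ add up to at most $\gamma/2$. To the sum of the others we apply Chebyshev's inequality in $L^{1/2}$. It follows that $\|\sup_t|K^m_t|\|_{1,\infty}=\|W_*K\|_{1,\infty}\le C$, independently of $J$.

Let $\nu$ be the distribution of $\sum_{j=1}^J\pm\Lambda\delta_j$, with independent uniform signs. The functions $f_t(x)=\int w_t(|x-ye_1|)d\nu(y)$ are even in each variable and have integral one. As $t\to0^+$,
$$
T^mf_t(x)\to U(x)=\int K(|x-ye_1|)\,d\nu(y).
$$
For $j\le J$ and each of the $2^j$ sums $y_0=\sum_{i\le j}\pm\Lambda\delta_i$, consider the set
$$
Z=\{x:\ \big||x-y_0e_1|-R_j\big|\le\delta_j/4,\ \ x_1-y_0\ge|x-y_0e_1|/2\}.
$$
Its measure is at least $c\delta_jR_j^{D-1}=c2^{-j}$.

Let $x\in Z$ and $y\in\operatorname{supp}\nu$. If the first $j$ signs of $y$ are those of $y_0$, which happens with probability $2^{-j}$, then $|y-y_0|\le\delta_j/4$ and $K(|x-ye_1|)\ge2^{j-1}$. Otherwise $\Lambda\delta_j\le|y-y_0|\le1$. On $[y_0-1,y_0+1]$ the derivative of $y\mapsto|x-ye_1|$ lies in $[-1,-1/4]$, so in this case $K(|x-ye_1|)=0$. Hence the sets $Z$ are pairwise disjoint and $U\ge1/2$ on each of them. We conclude that $\|T^m\|_w\ge cJ$.

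It remains to consider the Bessel case with, say, $\lambda_1<0$. Let $\rho$ be large, $R=\rho^2$, $K(r)=\zeta(r-R)$ and $m=hK$, where now $\zeta\in C_c^\infty(-1,1)$ is nonnegative and not identically zero. Then $\|\sup_t|K_t^m|\|_{1,\infty}\le C\|K\|_1\le CR^{D-1}$.

Let $U$ be the kernel of $T^m$ with its second variable at $\rho e_1$. Testing $T^m$ on the heat kernels centered at $\rho e_1$ we get $\|U\|_{1,\infty}\le\|T^m\|_w$. The function $U$ is the Hankel translate of $K(|x|)$ by $\rho$ in the variable $x_1$. For positive values of $\lambda_1$, Gegenbauer's product formula \cite[Section 11.41]{W} expresses this translate as
$$
U(x)=\frac{\Gamma(\lambda_1+1/2)}{\sqrt\pi\,\Gamma(\lambda_1)}\int_{-1}^1K(r(u))(1-u^2)^{\lambda_1-1}du,
$$
where $r(u)^2=|x-\rho e_1|^2+2x_1\rho(1-u)$. The translate of a fixed even $C_c^\infty$ function is analytic in $\lambda_1$ for $\operatorname{Re}\lambda_1>-1/2$. So the formula also holds for $-1/2<\lambda_1<0$, provided that $K(r(u))$ vanishes near $u=\pm1$.

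Suppose that $R-3\le|x-\rho e_1|\le R-2$ and $x_1\ge R/2$. These points form a set of measure at least $cR^{D-1}$. For them $-r'(u)$ is comparable with $\rho$ on $[-1,1]$. Hence $K(r(u))$ is supported where $1-u$ is comparable with $1/\rho$, and $\int K(r(u))du\ge c/\rho$. This gives $|U(x)|\ge c\rho^{-\lambda_1}$. Thus $\|T^m\|_w\ge c\rho^{|\lambda_1|}R^{D-1}$, and we let $\rho\to\infty$.
\end{proof}

For (b) and (c) we show that, up to harmless errors, the family $\{K_t^m\}_{t>0}$ can be made to pass through any prescribed functions.

\begin{Lem}\label{universal}
Let $g_1,\ldots,g_N$ be bounded functions supported in $[1,2]$. There are $m\in L^\infty(0,\infty)$ and $H\ge0$, with $\|H\|_{1,\infty}\le6$, having the following properties. For every $t>0$ there are an index $i$, a number $\theta\in[0,1]$ and a function $e_t\ge0$ such that
$$
|K_t^m-\theta g_i|\le H+e_t,\qquad\|e_t\|_1\le3.
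$$
For every $i$ there is $t>0$ for which this holds with $\theta=1$ and $\|e_t\|_1\le1/N$.
\end{Lem}

\begin{proof}
Choose functions $G_0,\ldots,G_M$, each of the form $\theta g_i$ with $0\le\theta\le1$, such that $G_0=G_M=0$, every $g_i$ occurs among them, and $b_l=G_{l-1}-G_l$ satisfies $\|b_l\|_1\le1$. Let $\eta=1/(MN)$. We construct by induction times $1=t_0>t_1>\dots>t_M>0$ and bounded functions $B_l$, vanishing outside sets $E_l\subset[1,2]$, such that
\begin{gather*}
\|B_l\|_1\le2,\qquad\omega(E_l)\sum_{l'<l}\|B_{l'}\|_\infty\le2^{-l},\\
\|W_t(B_l-b_l)\|_1\le\eta/2\ \ (t\ge t_{l-1}),\qquad\|W_tB_l-B_l\|_1\le\eta/2\ \ (t\le t_l).
\end{gather*}
We arrange that $G_1=0$, and we also require that $\|W_tG_l-G_l\|_1\le1/(2N)$ for all $l$ and all $t\le t_1$.

Given $t_{l-1}$, let $E_l$ be the set of $r\in[1,2]$ such that the fractional part of $qr$ is less than $p$, and let $B_l=p^{-1}b_l\chi_{E_l}$. For fixed $p\in(0,1)$ and $q\to\infty$, the functions $p^{-1}\chi_{E_l}$ tend to $1$ in the weak star topology of $L^\infty(1,2)$. Hence $\|B_l\|_1\to\|b_l\|_1$, and $W_{t_{l-1}}(B_l-b_l)\to0$ in $L^1$ by dominated convergence. Since $W_t$ is a contraction on $L^1$, the first three conditions hold when $p$ is small and $q$ is large. The remaining requirements hold when $t_l$ is small.

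Let $K=\sum_lB_l$, $m=hK$ and $H=\sum_l|B_l|$, so that $K_t^m=W_tK$. Given $\gamma>0$, let $l$ be the first index with $\sum_{l'\le l}\|B_{l'}\|_\infty>\gamma/2$. If there is no such index, $\{H>\gamma\}$ is a null set. Otherwise it is contained, up to a null set, in $\{|B_l|>\gamma/2\}\cup\bigcup_{l'>l}E_{l'}$, which has measure at most $6/\gamma$.

Note that $\sum_{l'>l}b_{l'}=G_l$. For $t_l\le t\le t_{l-1}$ we therefore have
$$
\Big\|W_tK-G_l-\sum_{l'<l}B_{l'}-W_tB_l\Big\|_1\le\frac1N.
$$
When $t=t_l$, the same inequality holds with $B_l$ in place of $W_tB_l$. Finally, $\|W_tK\|_1\le1$ for $t\ge t_0$, and $\|W_tK-K\|_1\le1$ for $t\le t_M$. The lemma follows.
\end{proof}

\begin{proof}[Proof of {\rm(b)} and {\rm(c)}]
First take $g_i(r)=(|r-1-i/N|+1/N)^{-1}\chi_{[1,2]}(r)$, $i=1,\ldots,N$, the standard example showing that $L^{1,\infty}$ is not normable. We have $\|g_i\|_{1,\infty}\le C$, while $\frac1N\sum_ig_i\ge c\log N$ on $[1,2]$. The multiplier given by Lemma~\ref{universal} satisfies
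$$
\sup_t\|K^m_t\|_{1,\infty}\le C\quad\text{and}\quad[m]\ge c\log N-C.
$$
Together with \eqref{bounded}, this proves (b).

Next take $g_i=N\chi_{[1+(i-1)/N,\,1+i/N]}$. Since $\|g_i\|_1\le C$, every convex combination of the functions $K_t^m$ is bounded by $H$ plus a function of $L^1$ norm at most $C$. Hence $[m]\le C$. On the other hand, $\sup_t|K^m_t|\ge N-H-e$ on $[1,2]$ for some $e$ with $\|e\|_1\le1$. So $\|\sup_t|K^m_t|\|_{1,\infty}\ge cN-C$, which proves (c).
\end{proof}

\end{document}
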